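\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A Short Proof of the Variational Ergodic Theorem Along
$\lfloor p^c\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fragkos recently proved that, for every noninteger $c>1$, the averages
\[
A_N^cf(x):=\frac1N\sum_{n\le N}\Lambda(n)f\bigl(T^{\floor{n^c}}x\bigr)
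\]
have bounded $r$-variation on $L^p$ for all $1<p<\infty$ and $r>2$.
His proof rests on the higher uniformity of $\Lambda$ in short
intervals. We give a short proof in which the only input on the
distribution of primes is the prime number theorem with its classical
error term. A single estimate for monomial exponential sums, proved
here, controls every term in Vaughan's identity and shows that $A_N^c$
is close to a convex combination of Birkhoff averages. The argument
also recovers Fragkos's theorem on M\"obius-weighted averages.
\end{abstract}

\maketitle

\section{Introduction}

Bourgain \cite{Bou} showed that Birkhoff's pointwise ergodic theorem
\cite{Bir} remains true on $L^p$, $p>1$, when the orbit is sampled at
the values of an integer polynomial. The same holds along the primes,
by work of Bourgain and Wierdl \cite{Wie88}, and along polynomials in
the primes, by work of Nair \cite{Nair}. Variational forms of the
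theorem along the primes are due to Zorin-Kranich \cite{ZK} and to
Mirek, Trojan and Zorin-Kranich \cite{MTZ}.

Fix a noninteger $c>1$ and a $\sigma$-finite measure-preserving system
$(X,\mathcal B,\nu,T)$. For real $t\ge1$ put
\[
A_t^cf(x):=\frac1t\sum_{n\le t}\Lambda(n)
f\bigl(T^{\floor{n^c}}x\bigr),
\]
where $\Lambda$ is the von Mangoldt function.

Without the weight $\Lambda$, almost everywhere convergence goes back
to Wierdl's thesis \cite{Wie89}; see \cite{BKQW} for Hardy field
sequences and \cite{OK} for variational estimates. Along the primes,
Bahnson, Daskalakis, Dohadwala and Shah \cite{BDDS} obtained
convergence for $1<c<4/3$. Fragkos \cite{Fra} then reached every
noninteger $c>1$ with the following theorem, of which we give a
simpler proof. The seminorm $\V^r$ is defined in
Section~\ref{s:notation}.

\begin{theorem}[Fragkos]\label{t:main}
Suppose that $c>1$ is not an integer, $1<p<\infty$ and $r>2$. Then
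\[
\bigl\|\V^r(A_N^cf:N\in\N)\bigr\|_{L^p(X)}
\lesssim_{c,p,r}\|f\|_{L^p(X)}
\]
on any $\sigma$-finite measure-preserving system and for any
$f\in L^p(X)$.
\end{theorem}

The pointwise theorem along fractional powers of primes follows in the
usual way.

\begin{corollary}\label{c:primes}
For $f\in L^p(X)$, $1<p<\infty$, the averages $A_N^cf$ and
\[
\frac1{\pi(N)}\sum_{\pp\le N,\ \pp\text{ prime}}
f\bigl(T^{\floor{\pp^c}}x\bigr)
\]
converge to a common limit, almost everywhere and in $L^p(X)$.
\end{corollary}

With small changes, our argument also gives the second theorem of
\cite{Fra}, which answered a question of Ter\"av\"ainen. Write
$M_t^c$ for the average $A_t^c$ with the M\"obius function $\mu$ in
place of $\Lambda$.

\begin{theorem}[Fragkos]\label{t:mobius}
If $f\in L^p(X)$, $1<p<\infty$, and $A>0$, then
$(\log N)^AM_N^cf\to0$ almost everywhere.
\end{theorem}

\subsection{Methods and organization}

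Theorem~\ref{t:main} will be deduced from the estimate
\begin{equation}\label{e:key}
\sup_{\xi\in\R}\Bigl|\sum_{n\le t}\Lambda(n)e(\xi\floor{n^c})
-\int_0^te(\xi\floor{u^c})\,du\Bigr|
\lesssim_{c,B}\frac{t}{(\log(2+t))^{B}}
\qquad(t\ge1,\ B>0).
\end{equation}

In \cite{Fra}, the sum is compared with its unweighted analogue. That
comparison uses Taylor expansion on short intervals, the deep
uniformity theorem of Matom\"aki, Shao, Tao and Ter\"av\"ainen
\cite{MSTT}, the Cram\'er model and the fundamental lemma of the
sieve. A variational theorem for the unweighted averages is then
needed as well, and is proved there by Littlewood--Paley methods. Two
observations allow us to dispense with all of this.

First, monomial phases are stable under the operations in Vaughan's
method. Consider $\sum\Lambda(n)e(\theta n^c)$ over $Y/2<n\le Y$.
Freezing a variable, or applying the Cauchy--Schwarz inequality, leaves
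a sum of the form $\sum e(\lambda n^c)$ at a scale of at least
$Y^{1/3}$. Repeated differencing saves a small power of the size of the
phase in any such sum, however large $c$ is. The outcome is a saving of
a power of $F=|\theta|Y^c$, which is already sufficient when $F$
exceeds a power of $\log Y$. For smaller $F$ the phase varies so slowly
that the prime number theorem applies directly.

Second, the operator corresponding to the integral in \eqref{e:key} is
exactly a convex combination of Birkhoff averages, with lengths that
increase with $t$. Its variation is therefore dominated pointwise by
theirs.

The individual techniques are not new. The closest earlier argument is
that of \cite{BDDS}, which for $c<4/3$ combines Vaughan's identity
\cite{Vau} and van der Corput estimates with a comparison to weighted
Birkhoff averages; see also \cite{DMW} for such a comparison. The major
arc in \cite{BDDS} is wider than ours and is treated through the zeros
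of the zeta function. Power savings for $\sum\Lambda(n)e(\theta n^c)$
with arbitrary noninteger $c$ are well known when $\theta$ is not too
small; see \cite[Lemma~3.1]{DDMSS} and the references there. The
division at polylogarithmic $F$, followed by the Fourier expansion of a
smooth periodic function, is modelled on the treatment of the phases
$N/\pp+M/\pp^j$ by Matom\"aki, Radziwi\l\l, Shao, Tao and
Ter\"av\"ainen \cite[\S1.3]{MRSTT}. The subexponential scales used for
the short variation come from \cite{ZK}, and also appear in
\cite{BDDS,Fra}.

Section~\ref{s:notation} states the three classical results that we
quote. Section~\ref{s:analytic} contains the monomial estimate and the
convexity argument, Section~\ref{s:arith} proves \eqref{e:key}, and
Section~\ref{s:main} completes the proof of Theorem~\ref{t:main}.
Section~\ref{s:mobius}, on the M\"obius function, is not needed for the
main theorem.

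\section{Notation}\label{s:notation}

\subsection{General conventions}
Let $e(y)=e^{2\pi iy}$, let $\{y\}$ be the fractional part of $y$, and
let $\|y\|$ be its distance to $\Z$. A sum over an interval is taken
over the integers in it, and $I/m=\{y:my\in I\}$. Implied constants may
depend on $c$, $p$, $r$ and on the exponents of logarithms, but never
on scales or frequencies.

\subsection{Variation seminorms and transference}
For $1\le r<\infty$ and complex numbers $a_t$ indexed by
$\mathcal T\subseteq\R$, let
\[
\V^r(a_t:t\in\mathcal T)
:=\sup\Bigl(\sum_{j=1}^J|a_{s_j}-a_{s_{j-1}}|^r\Bigr)^{1/r},
\]
the supremum being over finite sequences $s_0<\dots<s_J$ in
$\mathcal T$.

Calder\'on's transference principle \cite{Cal} says that an $L^p$ bound
for a finite linear combination of nonnegative powers of $T$, or for
the $r$-variation of a sequence of such operators, holds on every
$\sigma$-finite system once it holds for the shift $Tx=x-1$ on $\Z$.
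Unless $X$ is mentioned, we work with this shift and write
$\|\cdot\|_p$ for the $\ell^p(\Z)$ norm.

For real $R>0$ define
\[
E_Rf(x):=\frac1R\int_0^Rf(x-\floor y)\,dy.
\]
When $R\in\N$ this is the Birkhoff average
$\frac1R\sum_{0\le j<R}f(x-j)$. We use the inequality of Bourgain
\cite{Bou} and of Jones, Kaufman, Rosenblatt and Wierdl
\cite[Theorem~B]{JKRW}:
\begin{equation}\label{e:JKRW}
\bigl\|\V^r(E_nf:n\in\N)\bigr\|_p\lesssim_{p,r}\|f\|_p
\qquad(1<p<\infty,\ r>2).
\end{equation}

\subsection{Arithmetic functions}
Dirichlet convolution is denoted by $*$; thus $1*\Lambda=\log$ and
$\mu*1*w=w$ for every $w$. Put $\psi(t)=\sum_{n\le t}\Lambda(n)$. The
prime number theorem with classical error term \cite[\S6.2]{MV} gives,
for every $B>0$,
\begin{equation}\label{e:PNT}
|\psi(t)-t|\lesssim_B t(\log(2+t))^{-B}\qquad(t>0).
\end{equation}
Let $\sigma$ be the signed measure $d\psi(t)-dt$ on $(0,\infty)$, so
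that
\[
\int_Ig\,d\sigma=\sum_{n\in I}\Lambda(n)g(n)-\int_Ig(t)\,dt .
\]
By \eqref{e:PNT}, its total variation on $(0,t]$ is $O(t)$.

\section{Analytic input: monomial sums and the continuous average}
\label{s:analytic}

We begin with a crude form of van der Corput's estimate (compare
\cite[Chapter~2]{GK}). The value of the exponent is irrelevant to us,
so the proof is brief.

\begin{lemma}\label{l:vdc}
Put $\delta_2=1/2$ and $\delta_k=\delta_{k-1}/(2k)$ for $k\ge3$. Let
$k\ge2$, $K,L\ge1$ and $0<G\le L^{k/3}$. Let $\phi$ be a smooth real
function on an interval $J$ of length at most $L$, with
\[
K^{-1}GL^{-j}\le|\phi^{(j)}|\le KGL^{-j}\qquad(1\le j\le k).
\]
Then $S:=\sum_{n\in J}e(\phi(n))$ satisfies
$|S|\lesssim_{k,K}LG^{-\delta_k}$.
\end{lemma}

\begin{proof}
We may assume $G\ge1$. Integration by parts gives
\begin{equation}\label{e:integral}
\Bigl|\int_Je(\phi(t))\,dt\Bigr|
\lesssim\sup_J\frac1{|\phi'|}+\int_J\frac{|\phi''|}{|\phi'|^2}
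\lesssim\frac LG,
\end{equation}
and $S$ differs from this integral by $O(1+\int_J|\phi'|)=O(G)$. If
$G\le L^{2/3}$, it follows that $|S|\lesssim LG^{-1/2}$. This settles
the case $k=2$.

Now let $k\ge3$ and $G>L^{2/3}$, and argue by induction on $k$. Put
$H=\floor{L^{2/3}}$ and $z_n=\mathbf 1_J(n)e(\phi(n))$. The
Cauchy--Schwarz inequality applied to $HS=\sum_n\sum_{h=1}^Hz_{n+h}$
yields
\[
|S|^2\lesssim\frac{L^2}H
+\frac LH\sum_{1\le h<H}\Bigl|\sum_{n\in J\cap(J-h)}
e\bigl(\phi(n+h)-\phi(n)\bigr)\Bigr|.
\]
By the mean value theorem, $\phi(\cdot+h)-\phi$ satisfies the
hypotheses with $k-1$ in place of $k$ and $Gh/L\le L^{(k-1)/3}$ in
place of $G$. Since $GH/L\gtrsim L^{1/3}$, we obtain
\[
|S|^2\lesssim L^2\bigl(H^{-1}+(GH/L)^{-\delta_{k-1}}\bigr)
\lesssim L^{2-\delta_{k-1}/3}.
\]
Finally, $L^{-\delta_{k-1}/6}\le G^{-\delta_k}$ because
$G\le L^{k/3}$.
\end{proof}

From now on $\delta:=\delta_k$ with $k=\lceil9c+9\rceil$; note that
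$\delta\le1/k\le1/(3c+3)$. As $c\notin\Z$, no derivative of $t^c$
vanishes, and the lemma applies to $\phi(t)=\lambda t^c$. Thus, for
$L\ge1$, $\lambda\in\R$ and every interval $J\subseteq[L/2,L]$,
\begin{equation}\label{e:monomial}
\Bigl|\sum_{n\in J}e(\lambda n^c)\Bigr|\lesssim LG^{-\delta}
\qquad\text{whenever}\qquad 0<G:=|\lambda|L^c\le L^{3c+3}.
\end{equation}

Next we treat the operator with which $A_t^c$ will be compared,
\[
C_tf(x):=\frac1t\int_0^tf(x-\floor{u^c})\,du .
\]

\begin{proposition}\label{p:model}
For $r\ge1$ we have, pointwise,
$\V^r(C_tf:t\ge1)\le\V^r(E_nf:n\in\N)$.
\end{proposition}

\begin{proof}
Let $\gamma=1/c<1$. Substitute $s=(u/t)^c$ and integrate by parts,
using that $s\mapsto sE_{st^c}f(x)$ is a primitive of
$s\mapsto f(x-\floor{st^c})$. This gives
\[
C_t=\gamma E_{t^c}+\gamma(1-\gamma)\int_0^1s^{\gamma-1}E_{st^c}\,ds
=\int E_{st^c}\,d\omega(s),
\]
where $\omega$ is a probability measure on $(0,1]$ that does not depend
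on $t$.

If $n\in\N$ and $n\le R<n+1$, then
$E_R=(1-\alpha)E_n+\alpha E_{n+1}$ with $\alpha=(n+1)(1-n/R)$, which
increases from $0$ to $1$ with $R$. Put $\rho(R)=n+\alpha$. For $0<R<1$
we have $E_R=E_1$, and we put $\rho(R)=1$. Then $\rho$ is
nondecreasing, and
\[
C_t=\int\!\!\int_0^1E_{\floor{\rho(st^c)+v}}\,dv\,d\omega(s).
\]
For fixed $s$ and $v$, the index $\floor{\rho(st^c)+v}$ is a
nondecreasing function of $t$ with values in $\N$. Minkowski's
inequality completes the proof.
\end{proof}

\section{Controlling the correlations of $\Lambda$ with a fractional
phase via bilinear sums}\label{s:arith}

Let $Y\ge3$ and $I=(Y/2,Y]$. Given $\theta\in\R$, write
$F=|\theta|Y^c$.

\begin{lemma}\label{l:vaughan}
If $1\le F\le Y^{c+1}$, then
\[
\Bigl|\sum_{n\in I}\Lambda(n)e(\theta n^c)\Bigr|
\lesssim Y(\log Y)^3F^{-\delta/2}.
\]
\end{lemma}

\begin{proof}
Let $U=Y^{1/3}$ and $\Lambda_0=\Lambda\mathbf 1_{[1,U]}$, and put
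\[
b:=1*(\Lambda-\Lambda_0)=\log{}-1*\Lambda_0 .
\]
Then $0\le b(n)\le\log n$, and $b(n)=0$ for $n\le U$. Since $Y/2\ge U$,
we have $\Lambda=\mu*b$ on $I$; this is Vaughan's identity. The sum to
be estimated is therefore
\begin{equation}\label{e:split}
\sum_{m<U^2}\mu(m)\sum_{n\in I/m}b(n)e(\theta m^cn^c).
\end{equation}
Every application of \eqref{e:monomial} below has $L\ge U$ and
$G\le F\le U^{3c+3}$, so its hypothesis is satisfied.

\smallskip
\emph{The terms with $m\le U$.} By the second formula for $b$, the
inner sum in \eqref{e:split} equals
\[
\sum_{n\in I/m}(\log n)\,e(\theta m^cn^c)
-\sum_{d\le U}\Lambda(d)\sum_{n\in I/(md)}
e\bigl(\theta(md)^cn^c\bigr).
\]
Remove $\log n$ by partial summation, and apply \eqref{e:monomial} with
$L=Y/m$ and with $L=Y/(md)$. In both cases $G=F$. The inner sum is thus
$O\bigl((Y/m)(\log Y)^2F^{-\delta}\bigr)$, and these terms contribute
$O\bigl(Y(\log Y)^3F^{-\delta}\bigr)$ in total.

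\smallskip
\emph{The terms with $m>U$.} Divide them into $O(\log Y)$ blocks
$\mathcal Q=(Q,2Q]\cap(0,U^2)$ with $U\le Q<U^2$, and let $S_Q$ be the
contribution of one block. Only $n\le Y/Q$ occur. Applying the
Cauchy--Schwarz inequality in $n$ and expanding the square, we get
\[
|S_Q|^2\lesssim\frac YQ(\log Y)^2
\sum_{\substack{m,m'\in\mathcal Q\\ m'\le m}}
\Bigl|\sum_{n\in(I/m)\cap(I/m')}
e\bigl(\theta(m^c-(m')^c)n^c\bigr)\Bigr|.
\]
The pairs with $m'=m$ contribute $O(Y)$ to the double sum. If
$h=m-m'\ge1$, apply \eqref{e:monomial} with $L=Y/m$. Here
\[
G=F\bigl(1-(m'/m)^c\bigr)\ge F(1-m'/m)\ge\frac{Fh}{2Q},
\]
so the remaining pairs contribute at most a constant times
\[
Q\sum_{1\le h\le Q}\frac YQ\Bigl(\frac{Fh}Q\Bigr)^{-\delta}
\lesssim YQF^{-\delta}.
\]
Hence $|S_Q|^2\lesssim Y^2(\log Y)^2(Q^{-1}+F^{-\delta})$. As
$Q\ge U\ge F^{1/(3c+3)}\ge F^\delta$, we conclude that
$|S_Q|\lesssim Y(\log Y)F^{-\delta/2}$, and we sum over the blocks.
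\end{proof}

The prime number theorem covers the frequencies for which this bound is
too weak.

\begin{lemma}\label{l:allfreq}
Put $D(\theta)=\int_Ie(\theta t^c)\,d\sigma(t)$. For every $B>0$,
\[
\sup_{|\theta|\le Y}|D(\theta)|\lesssim_BY(\log Y)^{-B}.
\]
\end{lemma}

\begin{proof}
Let $F_0=(\log Y)^{2(B+3)/\delta}$. If $F\ge F_0$, bound the sum in
$D(\theta)$ by Lemma~\ref{l:vaughan}, and the integral by $O(Y/F)$ as
in \eqref{e:integral}. If $F<F_0$, integration by parts gives
\[
|D(\theta)|\lesssim(1+F_0)\sup_{Y/2\le t\le Y}|\psi(t)-t|,
\]
and we apply \eqref{e:PNT} with exponent $B+2(B+3)/\delta$.
\end{proof}

It remains to insert the floor function.

\begin{proposition}\label{p:key}
The estimate \eqref{e:key} holds for every $B>0$.
\end{proposition}

\begin{proof}
By periodicity we may assume $|\xi|\le1/2$. It suffices to show that
\begin{equation}\label{e:dyadic}
\Bigl|\int_Ie(\xi\floor{u^c})\,d\sigma(u)\Bigr|\lesssim Y(\log Y)^{-B}.
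\end{equation}
Indeed, for $t\ge9$ we sum \eqref{e:dyadic} over $Y=2^{-j}t\ge\sqrt t$,
$j\ge0$, and what is left of $(0,t]$ contributes $O(\sqrt t)$. The case
$t<9$ is trivial.

Let $\eps=\frac14(\log Y)^{-B}$. Choose a smooth $1$-periodic function
$\beta\colon\R\to[0,1]$ that equals $1$ near $\Z$, vanishes where
$\|y\|\ge\eps$, and satisfies $|\beta^{(j)}|\lesssim\eps^{-j}$ for
$j=1,2$. The function $g(y)=(1-\beta(y))e(-\xi\{y\})$ is smooth and
$1$-periodic, and
\[
\bigl|e(\xi\floor y)-g(y)e(\xi y)\bigr|=\beta(y).
\]
Since $d|\sigma|\le d\sigma+2\,du$, the left side of \eqref{e:dyadic}
is at most
\begin{equation}\label{e:three}
\Bigl|\int_Ig(u^c)e(\xi u^c)\,d\sigma(u)\Bigr|
+\Bigl|\int_I\beta(u^c)\,d\sigma(u)\Bigr|+2\int_I\beta(u^c)\,du .
\end{equation}
The substitution $y=u^c$ shows that the last term is
$O(Y^{1-c}\cdot\eps Y^c)=O(\eps Y)$.

The first two terms are
$\bigl|\sum_{m\in\Z}\widehat g(m)D(\xi+m)\bigr|$ and
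$\bigl|\sum_{m\in\Z}\widehat\beta(m)D(m)\bigr|$, where the Fourier
coefficients $\widehat g(m)$ and $\widehat\beta(m)$ are
$O(\eps^{-2}(1+m^2)^{-1})$. For $|m|\le Y-1$ use Lemma~\ref{l:allfreq}
with exponent $3B$, and for the other $m$ use $|D|\lesssim Y$. Both
terms are then
$O\bigl(\eps^{-2}(Y(\log Y)^{-3B}+1)\bigr)=O(Y(\log Y)^{-B})$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By transference we may work on $\Z$. The operator $A_t^c-C_t$ is a
convolution whose kernel has $\ell^1$ norm $O(1)$ and whose multiplier
is $t^{-1}\int_{(0,t]}e(-\xi\floor{u^c})\,d\sigma(u)$.
Proposition~\ref{p:key} and Plancherel's theorem bound it on $\ell^2$.
Interpolating with $\ell^1$ or $\ell^\infty$, we get
\begin{equation}\label{e:compare}
\|(A_t^c-C_t)f\|_p\lesssim_B(\log(2+t))^{-B}\|f\|_p
\qquad\text{for every }B>0.
\end{equation}

Put $q=\min\{p,2\}$, $\tau=(q-1)/(4q)$ and $t_k=\exp(k^\tau)$ for
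$k\ge0$, and let
\[
v_k:=\V^1(A_t^cf:t_k\le t\le t_{k+1}).
\]
We have the usual splitting into long and short variations,
\begin{equation}\label{e:longshort}
\V^r(A_t^cf:t\ge1)\le\V^r(A_{t_k}^cf:k\ge0)
+3\Bigl(\sum_{k\ge0}v_k^r\Bigr)^{1/r}.
\end{equation}
To see this, subtract from $A_t^cf$ the step function equal to
$A_{t_k}^cf$ on $[t_k,t_{k+1})$. Along an increasing sequence of times,
the increments of the difference inside the $k$th block have total size
at most $v_k$. An increment from block $k$ to block $k'$ is at most
$v_k+v_{k'}$, and each block is left at most once and entered at most
once.

For the long variation, Proposition~\ref{p:model} gives
\[
\V^r(A_{t_k}^cf:k\ge0)\le\V^r(E_nf:n\in\N)
+2\sum_{k\ge0}\bigl|(A_{t_k}^c-C_{t_k})f\bigr|.
\]
The right side has $\ell^p$ norm $O(\|f\|_p)$, by \eqref{e:JKRW} and by
\eqref{e:compare} with $B=2/\tau$.

For the short variation, the triangle inequality gives
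\[
v_k(x)\le\Bigl(\frac1{t_k}-\frac1{t_{k+1}}\Bigr)
\sum_{n\le t_{k+1}}\Lambda(n)|f(x-\floor{n^c})|
+\frac1{t_k}\sum_{t_k<n\le t_{k+1}}\Lambda(n)|f(x-\floor{n^c})|.
\]
Since $(t_{k+1}-t_k+1)/t_k\lesssim(k+1)^{\tau-1}$ and
$\Lambda(n)\le(k+1)^\tau$ for $n\le t_{k+1}$, we obtain
$\|v_k\|_p\lesssim(k+1)^{2\tau-1}\|f\|_p$. Now $q\le r$, $q\le p$ and
$q(1-2\tau)=(q+1)/2>1$, so Minkowski's inequality yields
\[
\Bigl\|\Bigl(\sum_{k\ge0}v_k^r\Bigr)^{1/r}\Bigr\|_p
\le\Bigl(\sum_{k\ge0}\|v_k\|_p^q\Bigr)^{1/q}\lesssim\|f\|_p .
\]
Together with \eqref{e:longshort}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:primes}]
A sequence of finite $r$-variation converges. As $A_1^cf=0$, the
variation also dominates $\sup_N|A_N^cf|$. Hence $A_N^cf$ converges
almost everywhere and in $L^p(X)$.

Let $R_N$ be the part of $NA_N^c|f|$ coming from proper prime powers.
Then $\|R_N\|_{L^p(X)}\lesssim\sqrt N(\log N)^2\|f\|_{L^p(X)}$, so
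$\sum_j2^{-j}R_{2^j}\in L^p(X)$. Since $R_N$ increases with $N$, it
follows that $R_N/N\to0$ in both senses. Thus, with
$S_t=\sum_{\pp\le t}(\log\pp)f(T^{\floor{\pp^c}}x)$, the quotient
$S_t/t$ has the same limit as $A_N^cf$. To finish, use
\[
\sum_{\pp\le N}f\bigl(T^{\floor{\pp^c}}x\bigr)
=\frac{S_N}{\log N}+\int_2^N\frac{S_t\,dt}{t(\log t)^2}
\]
and $\pi(N)\log N/N\to1$.
\end{proof}

\section{M\"obius-weighted averages}\label{s:mobius}

Here we also quote the classical bounds
$|\sum_{n\le t}\mu(n)|\lesssim_Bt(\log(2+t))^{-B}$ \cite[\S6.2]{MV} and
$\sum_{n\le t}d_2(n)^2\lesssim t(\log(2+t))^3$, where $d_2=1*1$ is the
divisor function.

\begin{proof}[Proof of Theorem~\ref{t:mobius}]
Lemma~\ref{l:vaughan} holds with $\mu$ in place of $\Lambda$. In its
proof take $\mu_0=\mu\mathbf 1_{[1,U]}$ and
$b=1*(\mu-\mu_0)=\mathbf 1_{\{1\}}-1*\mu_0$. Again $b$ vanishes on
$[1,U]$, and $\mu=\mu*b$ on $I$. For $m\le U$ we have $1\notin I/m$, so
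only the sum over $d\le U$ appears, with coefficients $\mu(d)$. For
$m>U$, the bound $|b|\le d_2$ replaces $(\log Y)^2$ by $(\log Y)^3$ in
the estimate for $|S_Q|^2$, which is admissible.

Let $\sigma_\mu$ be the measure with mass $\mu(n)$ at each $n\in\N$,
and let $\sigma_1=d\floor t-dt$. The proof of Lemma~\ref{l:allfreq} now
applies to $\sigma_\mu$. It also applies to $\sigma_1$, with
\eqref{e:monomial} in place of Lemma~\ref{l:vaughan} and
$|\floor t-t|\le1$ in place of \eqref{e:PNT}. Since
$d|\sigma_\mu|\le d\sigma_1+du$, we may repeat the proof of
Proposition~\ref{p:key} for $\sigma_\mu$, with $\sigma_\mu$ in the
first term of \eqref{e:three} and $\sigma_1$ in the second. As in
\eqref{e:compare}, followed by transference, we conclude that
\[
\|M_t^cf\|_{L^p(X)}\lesssim_B(\log(2+t))^{-B}\|f\|_{L^p(X)}
\qquad\text{for every }B>0.
\]

Choose $\tau>0$ with $p(1-(A+1)\tau)>1$, and put $t_k=\exp(k^\tau)$.
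Then
\[
w_k(x):=\sup_{t_k\le t\le t_{k+1}}|M_t^cf(x)|
\le|M_{t_k}^cf(x)|
+\frac1{t_k}\sum_{t_k<n\le t_{k+1}}
\bigl|f\bigl(T^{\floor{n^c}}x\bigr)\bigr|,
\]
so $\|w_k\|_{L^p(X)}\lesssim(k+1)^{\tau-1}\|f\|_{L^p(X)}$. It follows
that $\sum_k\bigl((\log t_{k+1})^Aw_k\bigr)^p$ is integrable, and its
terms tend to zero almost everywhere.
\end{proof}

\end{document}
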